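\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Exit exponents and the gambler's problem with many players]{Exit exponents of polyhedral cones and the gambler's problem with many players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A centred random walk stays in a cone up to time $t$ with probability of order $t^{-p/2}$, and the exponent $p$ is explicit only for exceptional cones. For every polyhedral cone we bound $p$ from both sides by the value of an explicit convex minimisation problem. The bounds do not depend on the dimension. They differ by a factor of at most $2$ if no dihedral angle is obtuse, and they agree asymptotically if the facets are nearly orthogonal.

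We apply this to the gambler's problem with $k$ players and total capital $N$. A dominant player is ruined first with probability of order $N^{-p_k}$, and we show that $p_k=\kappa k^{3/2}-k/2+O(\sqrt k)$, where $\kappa=1.376\ldots$ comes from the first zero of the Airy function. We also estimate the exponent for games on arbitrary graphs. Finally, we find the logarithmic asymptotics of the ruin probability as $k\to\infty$, uniformly in $N$. The power law sets in only when $N\gg k^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\ne\R^d$ be an open convex cone. The positive harmonic function in $K$ which vanishes on $\partial K$ is homogeneous of some degree $p=p(K)$. Take a random walk with zero mean, unit covariance matrix and sufficiently many moments, and let $\tau$ be its exit time from $K$. Denisov and Wachtel \cite{DW15} proved that
\[
\Pr_x(\tau>t)\sim C\,V(x)\,t^{-p/2},
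\]
where $V$ is harmonic for the killed walk. In \cite{DW22} they found the asymptotics of the harmonic measure of a truncated cone. In particular, the walk crosses a section of $K$ at height $N$ before time $\tau$ with probability asymptotic to $C'V(x)N^{-p}$.

These theorems do not say how large $p$ is. The number $p(p+d-2)$ is the first Dirichlet eigenvalue of the spherical base of $K$. For polyhedral cones it is known in closed form for planar wedges, Weyl chambers and their products, see \cite{GHR}. Already for $d=3$ one has in general to rely on numerics \cite{BPRT}. Rearrangement \cite{FH} gives a lower bound in terms of the solid angle. In high dimension the best understood non-explicit example is the pursuit problem, treated by Kesten \cite{Kesten} and by Li and Shao \cite{LS}.

The same difficulty arises in the gambler's problem which motivated \cite{DW22}. There are $k$ players with total capital $N$. In every round two of them are picked uniformly, and a fair coin decides which of the two pays one unit to the other. Fix the initial capitals of the first $k-1$ players and give the remainder to the last one, whom we call the leader. The probability that the leader is the first to be ruined is then of order $N^{-p_k}$, where $p_k$ is the exponent of a simplicial cone in $\R^{k-1}$. Diaconis and Ethier \cite{DE} deduced from \cite{DHS} that $p_3=3$, and left the order of decay open for $k\ge4$. O'Connor and Saloff-Coste \cite{OS} expressed $p_k$ through a spherical eigenvalue and reported the numerical value $p_4\approx5.68$. To our knowledge, the asymptotics of $p_k$ for large $k$ have not been determined, and no estimates uniform in $k$ and $N$ are available.

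The aim of this paper is to give a formula for $p$ which applies to all polyhedral cones, with an error that does not depend on the dimension, and to use it for the gambler's problem with any number of players.

Let $e_1,\ldots,e_M$ be unit vectors in $\R^d$ such that the cone
\[
K=\{x:\ r_i(x)>0,\ 1\le i\le M\},\qquad r_i(x):=\langle x,e_i\rangle,
\]
is not empty. Let $\Gamma=(\langle e_i,e_j\rangle)$ be their Gram matrix. For a walk in an orthant, $\Gamma$ is the correlation matrix of the increments. Put
\[
c:=\min_i\,(\Gamma^{1/2})_{ii}\in(0,1].
\]
We need one function of one variable. Let $\Lambda(h)$ be the lowest Dirichlet eigenvalue of $-\frac{d^2}{dx^2}+x\frac d{dx}$ on $(-h,\infty)$, that is, the least $\nu$ for which the parabolic cylinder function $D_\nu$ vanishes at $-h$. Set
\[
J(r):=\max_{h\in\R}\Big\{\Lambda(h)-\frac{(r-h)^2}4\Big\},\qquad r>0.
\]
This function is convex, see Lemma~\ref{lem:J}. Define
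\[
\bar p:=\inf_{y\in K}\Big\{\frac{|y|^2}4+\sum_{i=1}^MJ(r_i(y))\Big\},
\qquad
D:=\inf_{y\in K,\,|y|=1}\Big(\sum_{i=1}^M\frac1{r_i(y)^2}\Big)^{1/2}.
\]
Finally, let $-a=-2.33810\ldots$ be the largest zero of the Airy function and let
\[
\kappa:=\sqrt{\frac{4a^3}{27}}=1.37608\ldots
\]

\begin{theorem}\label{thm:cone}
For every polyhedral cone,
\begin{equation}\label{eq:main}
c^2\,\bar p\le p\le\bar p
\end{equation}
and
\begin{equation}\label{eq:airy}
c\,\kappa D-\frac M2\le p\le\kappa D.
\end{equation}
Furthermore, $c^2$ is at least the smallest eigenvalue of $\Gamma$, and
\begin{equation}\label{eq:c}
c^{-2}\le1+\max_i\sum_{j\ne i}\Gamma_{ij}^2 .
\end{equation}
If $\Gamma_{ij}\le0$ for all $i\ne j$, then $c^2\ge1/2$.
\end{theorem}

Thus $p\sim\bar p$ for any sequence of cones along which the maximum in \eqref{eq:c} tends to zero. If in addition $D/M\to\infty$, then $p\sim\kappa D$. Such cones need not resemble an orthant: in the gambler's problem $\Gamma$ has an eigenvalue tending to zero, and $p$ is much larger than the dimension.

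Both sides of \eqref{eq:main} are sharp. For an orthant $c=1$, so that $p=\bar p$. In the pursuit problem $\Gamma_{ij}=1/2$ for $i\ne j$. Then $c^2\to1/2$ and, by Lemma~\ref{lem:J}(d), $\bar p\sim\log M$ as $M\to\infty$. So \eqref{eq:main} recovers Kesten's order $\log M$, and its left side matches the asymptotics $p\sim\frac12\log M$ of \cite{LS}. The next statement shows that the constant $\kappa$ in the upper bound \eqref{eq:airy} cannot be reduced.

\begin{corollary}\label{cor:gambler}
For every $k\ge2$,
\[
\kappa\big((k-2)\sqrt k+1\big)\le p_k+\frac{k-1}2\le\kappa(k-1)\sqrt{k-\tfrac45}.
\]
In particular,
\[
p_k=\kappa k^{3/2}-\frac k2+O(\sqrt k).
\]
\end{corollary}

\begin{proof}
Put $n=k-1$. The increments of the first $n$ capitals have correlations $\Gamma_{ij}=-1/n$. The eigenvalues of $\Gamma$ are $1/n$, with eigenvector $\one$, and $1+1/n$, with multiplicity $n-1$. Hence $c\,n^{3/2}=(k-2)\sqrt k+1$.

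The point $y$ whose distances to the facets form the vector $r$ satisfies $|y|^2=r^T\Gamma^{-1}r\ge(\sum r_i)^2$, with equality if all $r_i$ coincide. By H\"older's inequality, $D=n^{3/2}$. The lower bound is now \eqref{eq:airy}. By \eqref{eq:main} and Lemma~\ref{lem:J}(c),
\[
p_k\le\min_{r>0}\Big\{\frac{n^2r^2}4+n\Big(\frac{\kappa^2}{r^2}+\frac{r^2}{20}-\frac12\Big)\Big\}
=\kappa n\sqrt{n+\tfrac15}-\frac n2.\qedhere
\]
\end{proof}

The bounds are informative even for small $k$. The table shows them, rounded outwards, next to the values quoted above.
\[
\begin{array}{l|ccccc}
k&3&4&5&9&100\\\hline
\text{lower bound}&2.75&5.38&8.60&26.27&1300.4\\
\text{known value}&3&\approx5.68&&&\\
\text{upper bound}&3.09&5.89&9.29&27.53&1307.4
\end{array}
\]
For comparison, the independent chip model discussed in \cite{DE} predicts the exponent $k-1$.

Theorem~\ref{thm:cone} uses no symmetry, so it also covers games on graphs. Place the players at the vertices of a connected simple graph with $k\ge3$ vertices and minimal degree $\delta$, and let the pair which plays be a uniformly chosen edge. Let $v$ be the leader. The increments of the other capitals have covariance matrix proportional to $L$, the Laplacian matrix of the graph without the row and the column of $v$. Let $p$ be the exponent of the corresponding cone.

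\begin{proposition}\label{prop:graph}
One has
\[
\frac{\kappa D}{\sqrt{1+1/\delta}}-\frac{k-1}2\le p\le\kappa D,
\qquad
D^2=\inf_{x>0}\,\big(x^TL^{-1}x\big)\sum_{i\ne v}\frac{\deg i}{x_i^2}.
\]
If the graph is vertex-transitive and $t_{\rm hit}$ is the mean time for the simple random walk to hit $v$ from a uniform starting point, then
\[
\tfrac13\,k\sqrt{t_{\rm hit}}\le p\le\kappa\,k\sqrt{t_{\rm hit}}.
\]
\end{proposition}

For example, the standard estimates of hitting times \cite[Chapter 10]{LP} show that $p$ is of order $k^2$ on a cycle, of order $k^{3/2}\sqrt{\log k}$ on a two-dimensional torus, and of order $k^{3/2}$ on a torus of any fixed higher dimension.

So far $k$ was fixed while $N\to\infty$. We return to the original game and let the two parameters grow together. Put $n=k-1$. Let $\pi_k(x,N)$ be the probability that the leader is ruined first when each of his $n$ opponents starts with $x$ units. Define
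\[
\theta(u):=2\arsinh\frac{\kappa n^{3/2}}{2u},\qquad
\Phi(w):=2w\arsinh\frac\kappa{2w}+\kappa\arsinh\frac{2w}\kappa.
\]

\begin{theorem}\label{thm:uniform}
As $k\to\infty$, uniformly in integers $x\ge1$ and $N\ge2nx$,
\[
-\log\pi_k(x,N)\sim\int_{nx}^N\theta(u)\,du
=n^{3/2}\Big(\Phi\Big(\frac N{n^{3/2}}\Big)-\Phi\Big(\frac x{\sqrt n}\Big)\Big).
\]
\end{theorem}

For the starting position $x=1$ singled out in \cite{DE,OS} there are thus three regimes:
\[
-\log\pi_k(1,N)\sim
\begin{cases}
(N-n)\log(n^3/N^2),& N\ge2n,\ N/n^{3/2}\to0,\\
\Phi(w)\,n^{3/2},& N/n^{3/2}\to w\in(0,\infty),\\
\kappa n^{3/2}\log(N/n^{3/2}),& N/n^{3/2}\to\infty.
\end{cases}
\]
The Brownian exponent describes only the last of them.

The proof also explains the formula. Keeping $n$ players solvent on a total capital $u\gg n$ costs $\kappa^2n^3/u^2$ per unit of time on the logarithmic scale. The leader has to lose his capital against this running cost, and at the best speed each unit costs the solution $\theta$ of $2\cosh\theta-2=\kappa^2n^3/u^2$. The Airy function enters as the ground state of a particle above a wall in a linear potential, as in the diffusion of Ferrari and Spohn \cite{FS}. The constant $4a^3/27$ also governs small values of the area under a Brownian excursion, see \cite{Janson}.

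\begin{remark*}
Some questions are left open. We do not determine the term of order $\sqrt k$ in $p_k$, and Theorem~\ref{thm:uniform} is a statement about logarithms only. If many normals $e_i$ nearly coincide, then $c$ is small and the two sides of \eqref{eq:main} are far apart.
\end{remark*}

The three remaining sections contain the proofs of Theorem~\ref{thm:cone}, Proposition~\ref{prop:graph} and Theorem~\ref{thm:uniform}. The integrals of the Airy function that we need are evaluated in the appendix.

\section{Proof of Theorem~\ref{thm:cone}}

We write $\gamma$ for the standard Gaussian measure in any dimension and $\mathcal L=\Delta-x\cdot\nabla$. For an open set $Q$ put
\[
\lambda_\gamma(Q):=\inf\Big\{\int|\nabla g|^2d\gamma:\ g\in C_c^\infty(Q),\ \int g^2d\gamma=1\Big\}.
\]
The positive harmonic function $u$ of $K$ satisfies $\mathcal Lu=-pu$. A positive Dirichlet eigenfunction is a ground state, so $p=\lambda_\gamma(K)$.

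If $\int g^2d\gamma=1$ and $f=g\,(d\gamma/dx)^{1/2}$, then integration by parts gives
\begin{equation}\label{eq:flat}
\int|\nabla g|^2d\gamma=\int\Big(|\nabla f|^2+\frac{|x|^2}4f^2\Big)dx-\frac d2.
\end{equation}
For $y\in\R^d$ put $g_y(z)=g(y+z)e^{-\langle y,z\rangle/2-|y|^2/4}$. The measure $g_y^2\gamma$ is the translate of $g^2\gamma$ by $-y$, and \eqref{eq:flat} implies that
\begin{equation}\label{eq:shift}
\int|\nabla g|^2d\gamma=\frac{|y|^2}4+\int\Big(|\nabla g_y|^2+\frac12\langle y,z\rangle g_y^2\Big)d\gamma.
\end{equation}

\subsection{The one-dimensional problem}
For real $r$ and $\eta$, let $\mu(r,\eta)$ be the lowest Dirichlet eigenvalue of $-\mathcal L+\eta x$ on $(-r,\infty)$. By \eqref{eq:shift} with $y=2\eta$ we have $\mu(r,\eta)=\Lambda(r-2\eta)-\eta^2$. Therefore
\[
J(r)=\sup_\eta\mu(r,\eta).
\]

\begin{lemma}\label{lem:J}
\begin{itemize}
\item[(a)] The functions $\mu(\cdot,\eta)$ and $J$ are convex and non-increasing, and $J\ge0$.
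\item[(b)] For $r>0$ the supremum is attained, and the corresponding ground state $g$ satisfies $\int xg^2d\gamma=0$.
\item[(c)] For $r>0$,
\[
\frac{\kappa^2}{r^2}-\frac12\le J(r)\le\min\Big\{\frac{\kappa^2}{r^2},\ \frac{\kappa^2}{r^2}+\frac{r^2}{20}-\frac12\Big\}.
\]
\item[(d)] $\log J(r)\sim-r^2/2$ as $r\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Monotonicity is clear, and $J(r)\ge\mu(r,0)\ge0$. For convexity we argue as in \cite{BL}. Let $\xi$ be the stationary process with generator $\mathcal L$. Then
\[
\mu(r,\eta)=-\lim_{T\to\infty}\frac1T\log\E\Big[e^{-\eta\int_0^T\xi_tdt};\ \min_{t\le T}\xi_t>-r\Big].
\]
Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem. Applying this to discretisations in time, we see that the expectation is log-concave in $r$.

(b) There are test functions $g$ on $(-r,\infty)$ for which $\int xg^2d\gamma$ has either sign. Hence $\mu(r,\eta)\to-\infty$ as $|\eta|\to\infty$. The eigenvalue is simple, so $\partial_\eta\mu=\int xg^2d\gamma$ for the normalised ground state, and this derivative vanishes at the maximum.

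(c) For $\eta>0$ the lowest Dirichlet eigenvalue of $-d^2/dx^2+\eta x$ on $(-r,\infty)$ is $a\eta^{2/3}-\eta r$. Dropping the quadratic term in \eqref{eq:flat}, we get $\mu(r,\eta)\ge a\eta^{2/3}-\eta r-\frac12$. The choice $\eta=(2a/3r)^3$ gives the lower bound.

If $g$ vanishes on $(-\infty,-r]$ and $g^2\gamma$ is a centred probability measure, then $J(r)\le\int g'^2d\gamma$. Choose $g$ such that $f$ in \eqref{eq:flat} is the Airy ground state with the wall at $-r$, dilated so that $f^2dx$ is centred. By \eqref{eq:moments}, $\int f'^2=\kappa^2/r^2$ and $\int x^2f^2=r^2/5$. This proves the second upper bound, and also the first one when $r^2\le10$. For $r^2>10$ the function $(1-x^2/r^2)^+$ gives
\[
J(r)\le\frac{4r^{-4}}{1-2r^{-2}}\le\frac1{2r^2}.
\]

(d) The test function $\min\{1,(r-|x|)^+\}$ gives $J(r)\le Ce^{-(r-1)^2/2}$ for $r\ge2$. The Gaussian Poincar\'e inequality gives $J(r)\ge\Lambda(r)\ge\gamma((-\infty,-r))$.
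\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
One has
\[
p\ge\inf_{y\in K}\Big\{\frac{|y|^2}4+\sum_iJ\big(r_i(y)/c\big)\Big\}.
\]
\end{lemma}

\begin{proof}
The cone is the product of a cone in the span of the $e_i$ with the orthogonal complement of this span. So both sides depend on $\Gamma$ only. We may therefore assume that $d=M$ and that $e_i=(e_{i1},\ldots,e_{iM})$ is the $i$-th row of $\Gamma^{1/2}$. Then $e_{ii}\ge c$.

Take $g\in C_c^\infty(K)$ with $\int g^2d\gamma=1$, and let $y\in K$ be the barycentre of $g^2\gamma$. The measure $g_y^2\gamma$ is centred, so \eqref{eq:shift} becomes
\[
\int|\nabla g|^2d\gamma=\frac{|y|^2}4+\sum_i\int(\partial_ig_y)^2d\gamma.
\]
Fix $i$. The function $g_y(z)$ vanishes unless $z_i>-R$, where
\[
R=\frac1{e_{ii}}\Big(r_i(y)+\sum_{j\ne i}e_{ij}z_j\Big)
\]
does not depend on $z_i$. The mean of $R$ under $g_y^2\gamma$ is $r_i(y)/e_{ii}$. Integrating first over $z_i$ and then using Jensen's inequality, we obtain for every $\eta$
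\[
\int(\partial_ig_y)^2d\gamma=\int\big((\partial_ig_y)^2+\eta z_ig_y^2\big)d\gamma
\ge\int\mu(R,\eta)\,g_y^2\,d\gamma\ge\mu\big(r_i(y)/e_{ii},\eta\big).
\]
The supremum of the right side over $\eta$ is $J(r_i(y)/e_{ii})\ge J(r_i(y)/c)$.
\end{proof}

\subsection{The upper bound}
We treat the facets as if they were independent, in the spirit of \v Sid\'ak's inequality \cite{Sidak}. Royen's Gaussian correlation inequality \cite{Royen} states that $\gamma(A\cap B)\ge\gamma(A)\gamma(B)$ for origin-symmetric convex sets. By integration over level sets and induction, it gives
\begin{equation}\label{eq:royen}
\int\prod_ih_i\,d\gamma\ge\prod_i\int h_i\,d\gamma
\end{equation}
for even log-concave functions $h_i$.

Half-spaces are not symmetric, so we need a version for centred functions. Such an extension is due to Nakamura and Tsuji \cite{NT}, following work of Milman \cite{Milman}. We deduce the form that we need from \eqref{eq:royen}, using the doubling argument which underlies those papers.

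\begin{lemma}\label{lem:centred}
Let $f_1,\ldots,f_M$ be log-concave functions such that every $f_i\gamma$ is a centred probability measure. Then, for every vector $b$,
\[
I(f,b):=\int e^{\langle b,z\rangle}\prod_if_i(z)\,\gamma(dz)\ge1.
\]
\end{lemma}

\begin{proof}
Put
\[
f_i^{(1)}(x)=\int f_i\Big(\frac{x+y}{\sqrt2}\Big)f_i\Big(\frac{x-y}{\sqrt2}\Big)\gamma(dy).
\]
This function is log-concave by Pr\'ekopa's theorem. For fixed $x$ the integrand is even and log-concave in $y$. Write $I(f,b)^2$ as a double integral, rotate the variables and apply \eqref{eq:royen} to the integral over $y$. This gives $I(f,b)^2\ge I(f^{(1)},\sqrt2\,b)$. By iteration,
\[
I(f,b)^{2^j}\ge I(f^{(j)},2^{j/2}b).
\]
Here $f_i^{(j)}\gamma$ is the law of the normalised sum of $2^j$ independent vectors with law $f_i\gamma$. This law is centred and has a bounded density and a finite non-degenerate covariance. By the local central limit theorem, all $f_i^{(j)}$ are bounded below on the unit ball by a positive constant once $j$ is large. Consequently $I(f,b)^{2^j}\ge c_0\exp(-2^{j/2}|b|)$ with $c_0>0$ independent of $j$. Take the $2^j$-th root and let $j\to\infty$.
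\end{proof}

Let $H(\cdot\,|\,\cdot)$ denote the relative entropy.

\begin{lemma}\label{lem:entropy}
Let $\mathbf G$ be a non-degenerate centred Gaussian measure on a finite-dimensional space. Let $A_1,\ldots,A_M$ be convex sets with the origin in their interiors, and let $\nu_i$ be a centred probability measure on $A_i$. Then, for every vector $b$,
\[
\int_{\bigcap_iA_i}e^{\langle b,z\rangle}\,d\mathbf G\ge\exp\Big\{-\sum_iH(\nu_i|\mathbf G)\Big\}.
\]
\end{lemma}

\begin{proof}
After a linear change of variables, $\mathbf G=\gamma$. The function $\Psi_i(\beta)=\int_{A_i}e^{\langle\beta,z\rangle}d\gamma$ tends to infinity with $|\beta|$. Let $b_i$ be its minimum point. Then $f_i=\one_{A_i}e^{\langle b_i,z\rangle}/\Psi_i(b_i)$ satisfies the assumptions of Lemma~\ref{lem:centred}. The integral in the statement equals
\[
I\Big(f,\,b-\sum_ib_i\Big)\prod_i\Psi_i(b_i)\ge\prod_i\Psi_i(b_i).
\]
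Since $\nu_i$ is centred, Jensen's inequality gives $\Psi_i(b_i)\ge e^{-H(\nu_i|\gamma)}$.
\end{proof}

\begin{lemma}\label{lem:upper}
One has $p\le\bar p$.
\end{lemma}

\begin{proof}
Fix $y\in K$ and write $r_i=r_i(y)$. By \eqref{eq:shift}, $p-|y|^2/4$ is the bottom of the Dirichlet spectrum of $-\mathcal L+\frac12\langle y,z\rangle$ in $K-y$. Let $Z$ be the stationary process in $\R^d$ with generator $\mathcal L$. By the Feynman--Kac formula,
\begin{equation}\label{eq:FK}
\E\Big[e^{-\frac12\int_0^T\langle y,Z_t\rangle dt};\ \min_{t\le T}\langle Z_t,e_i\rangle>-r_i\text{ for all }i\Big]\le e^{-T(p-|y|^2/4)}.
\end{equation}

Fix $i$ and put $\xi_t=\langle Z_t,e_i\rangle$. Let $\eta$ and the normalised ground state $g\ge0$ be given by Lemma~\ref{lem:J}(b) for $r=r_i$. Let $\nu_i$ be the measure on paths whose density with respect to the law of $Z$ is
\[
g(\xi_0)g(\xi_T)\exp\Big\{TJ(r_i)-\eta\int_0^T\xi_tdt\Big\}\one\Big\{\min_{t\le T}\xi_t>-r_i\Big\}.
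\]
Since $g$ is an eigenfunction with eigenvalue $J(r_i)$, this is a probability measure, and under it every $\xi_t$ has the centred law $g^2\gamma$. The components of $Z$ orthogonal to $e_i$ are independent of $\xi$ and keep their law. So $\nu_i$ is centred, and its relative entropy is $TJ(r_i)+C_i$. The constant $C_i=\int g^2\log g^2\,d\gamma$ is finite by the logarithmic Sobolev inequality and does not depend on $T$.

Now observe the paths only at the times $jT2^{-l}$, $0\le j\le2^l$. This does not increase relative entropies. Apply Lemma~\ref{lem:entropy} to the resulting Gaussian vector. For $A_i$ take the set where $\langle Z_t,e_i\rangle\ge-r_i$ at all these times, and for $\langle b,z\rangle$ take the Riemann sum for the exponent in \eqref{eq:FK}.

Let $l\to\infty$. The exponentials of the Riemann sums are bounded in $L^2$, and the minimum of $\xi$ has no atoms. Hence the left side of \eqref{eq:FK} is at least $\exp\{-\sum_i(TJ(r_i)+C_i)\}$. Letting $T\to\infty$, we arrive at $p\le|y|^2/4+\sum_iJ(r_i)$.
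\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:cone}]
Replace $y$ by $cy$ in Lemma~\ref{lem:lower}. Together with Lemma~\ref{lem:upper} this gives
\[
\inf_{y\in K}\Big\{\frac{c^2|y|^2}4+\sum_iJ(r_i(y))\Big\}\le p\le\bar p.
\]
As $J\ge0$ and $c\le1$, we obtain \eqref{eq:main}. To get \eqref{eq:airy}, insert the bounds $\kappa^2r^{-2}-\frac12\le J(r)\le\kappa^2r^{-2}$ and minimise along each ray.

Let $W$ be distributed according to the spectral measure of $\Gamma$ at the $i$-th basis vector. Then $\E W=1$, $\E W^2=\sum_j\Gamma_{ij}^2$ and $\E W^{1/2}=(\Gamma^{1/2})_{ii}$. So $c^2$ is at least the smallest eigenvalue of $\Gamma$. H\"older's inequality $1\le(\E W^{1/2})^2\,\E W^2$ yields \eqref{eq:c}.

Suppose finally that $A=I-\Gamma$ has non-negative entries. By the Perron--Frobenius theorem its norm equals its largest eigenvalue, which is at most $1$ because $\Gamma$ is positive semidefinite. Thus $\sum_jA_{ij}^2\le1$, and \eqref{eq:c} gives $c^2\ge1/2$.
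\end{proof}

\section{Games on graphs: proof of Proposition~\ref{prop:graph}}

The map $y=L^{-1/2}x$ makes the covariance a multiple of the identity. In these coordinates $|y|^2=x^TL^{-1}x$ and $r_i(y)=x_i/\sqrt{\deg i}$, which gives the formula for $D$. For $i\ne j$ the entry $\Gamma_{ij}$ equals $-(\deg i\,\deg j)^{-1/2}$ if $i$ and $j$ are neighbours, and vanishes otherwise. So $\sum_{j\ne i}\Gamma_{ij}^2\le1/\delta$, and the first claim follows from \eqref{eq:airy} and \eqref{eq:c}.

Assume now that the graph is vertex-transitive, so that all degrees equal $\delta\ge2$. Write $t=t_{\rm hit}$, and let $h_i$ be the mean time to hit $v$ from $i$. Then $Lh=\delta\one$ and $\sum_ih_i=kt$. The choice $x=\one$ gives $D^2\le k^2t$, which proves the upper bound.

For the lower bound we use the Cauchy--Schwarz and H\"older inequalities:
\[
\big(x^TL^{-1}x\big)\sum_i\frac\delta{x_i^2}\ge\frac{(\sum_ix_ih_i)^2}{kt}\sum_i\frac1{x_i^2}\ge\frac1{kt}\Big(\sum_ih_i^{2/3}\Big)^3.
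\]
A walk from $i$ can reach $v$ through a uniformly chosen vertex. By transitivity each of the two parts has mean duration $t$, so $h_i\le2t$. Hence $\sum_ih_i^{2/3}\ge kt(2t)^{-1/3}$ and $D^2\ge k^2t/2$. This gives $p\ge\kappa k\sqrt{t/3}-k/2$.

Finally, $kt/\delta=\one^TL^{-1}\one\ge(k-1)^2/(\one^TL\one)=(k-1)^2/\delta$, so that $t\ge4/3$. It follows that $p\ge k\sqrt t\,(\kappa/\sqrt3-\sqrt3/4)\ge k\sqrt t/3$. \qed

\section{Growing number of players: proof of Theorem~\ref{thm:uniform}}

We run the game in continuous time. For every ordered pair $(i,j)$ of distinct players, $j$ pays one unit to $i$ at the times of a Poisson process of rate $1/n$. These processes are independent, and we let them continue after a ruin. Let $X_1,\ldots,X_n$ be the capitals of the leader's opponents. Then $\pi_k(x,N)$ is the probability that $\sum_iX_i$ reaches $N$ before some $X_i$ vanishes.

Put $q(\vartheta)=e^\vartheta+e^{-\vartheta}-2$. For $\vartheta\ge0$,
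\begin{equation}\label{eq:q}
2\sinh\vartheta\le q(\vartheta)+2\sqrt{q(\vartheta)},\qquad\text{and}\qquad q(\theta(u))=\frac{\kappa^2n^3}{u^2}.
\end{equation}
The function $\theta(u)$ decreases and $u\theta(u)$ increases. It follows that, for $m\ge1$,
\begin{equation}\label{eq:theta}
m\,\theta(nm)\ge\max\{\log n,\ m\wedge\sqrt n\}.
\end{equation}
In particular, the integral $\Theta:=\int_{nx}^N\theta(u)du$ satisfies
\begin{equation}\label{eq:Theta}
\Theta\ge n\log n\cdot\log\frac N{nx}.
\end{equation}
Its closed form is checked by differentiating $\Phi$. Below, the constants $C$ may depend on the small parameters $\eps$ and $\delta$, but not on $n$, on the capitals or on time.

\subsection{A supermartingale}

\begin{lemma}\label{lem:super}
Let $\eps\in(0,1)$ and let $n$ be large. Start from any positive capitals $X_1,\ldots,X_n$ with sum $u$, and let $U>u$ be an integer. The probability that the sum reaches $U$ before some $X_i$ vanishes is at most
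\[
\exp\{Cn-(1-\eps)(U-u)\theta(U)\}.
\]
\end{lemma}

\begin{proof}
Let $W(y)\le y$ be a smooth non-decreasing function which equals $y$ up to a high level and is eventually constant. Let $\varphi>0$ be the Dirichlet ground state of $-d^2/dy^2+W$ on $(-\eps/4,\infty)$. If the level is high enough, the eigenvalue exceeds $a-\eps/2$, and $\varphi$ is eventually a decaying exponential. So, for $y\ge0$,
\[
\frac{\varphi''(y)}{\varphi(y)}\le y-a+\frac\eps2,\qquad e^{-C(1+y)}\le\varphi(y)\le C,
\]
and the first three derivatives of $\log\varphi$ are bounded on $[0,\infty)$.

Assume first that $U\ge m_1n$, where $m_1$ is a large constant. Put
\[
\ell=\frac{3U}{2an},\qquad\vartheta=(1-\eps)\theta(U),\qquad
F(x)=\prod_{i=1}^ne^{\vartheta x_i}\varphi(x_i/\ell).
\]
By the convexity of $q$ and \eqref{eq:q},
\[
q(\vartheta)\le(1-\eps)\frac{\kappa^2n^3}{U^2}=(1-\eps)\frac{an}{3\ell^2}.
\]
Consider a state with all $x_i\ge1$ and $\sum_ix_i\le U$. Set
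\[
\alpha_i^\pm=\frac{\varphi((x_i\pm1)/\ell)}{\varphi(x_i/\ell)}-1,\qquad A^\pm=\sum_i\alpha_i^\pm.
\]
The generator $\mathcal G$ of the game satisfies
\[
\frac{\mathcal GF}F=A^++A^-+q(\vartheta)
+\frac1n\Big(A^+A^--\sum_i\alpha_i^+\alpha_i^-+A^+(e^\vartheta-1)+A^-(e^{-\vartheta}-1)\Big).
\]
By Taylor's formula, $|\alpha_i^\pm|\le C/\ell$, $|A^++A^-|\le Cn/\ell^2$ and
\[
A^++A^-\le\frac1{\ell^2}\Big(\frac U\ell-an+\frac{\eps n}2\Big)+\frac{Cn}{\ell^3}
=\frac n{\ell^2}\Big(\frac\eps2-\frac a3+\frac C\ell\Big).
\]
We bound $A^+A^-$ by $(A^++A^-)^2/4$, and the last two terms in the bracket by means of \eqref{eq:q}. The result is
\[
\frac{\mathcal GF}F\le\frac n{\ell^2}\Big(\frac\eps2-\frac{a\eps}3+\frac C\ell+\frac C{\sqrt n}\Big).
\]
Since $a/3>1/2$, this is negative when $m_1$ and $n$ are large. The initial value of $F$ is at most $e^{\vartheta u+Cn}$. When the sum equals $U$, the value is at least $e^{\vartheta U-Cn}$. Optional stopping gives the claim.

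If $U<m_1n$, define $\ell$ and $\vartheta$ with $m_1n$ in place of $U$. Since $U\ge n$, we have $\theta(m_1n)\ge\theta(U)-2\log m_1$. The resulting loss in the exponent is at most $Cn$.
\end{proof}

\subsection{Keeping the opponents solvent}
Write $X_i=x+Y_i+B_i$. Here $Y_i$ is the net gain of player $i$ from the other opponents and $B_i$ is his net gain from the leader. The processes $Y,B_1,\ldots,B_n$ are independent, and $\sum_iY_i=0$.

\begin{lemma}\label{lem:Y}
Let $\delta\in(0,1/100)$. For all large $m$ and $n$ and all $T\ge2m^2$,
\begin{multline*}
\Pr\Big(\min_{i}\min_{t\le T}Y_i(t)\ge-(1-3\delta)m,\ \min_iY_i(T)\ge-2\delta m\Big)\\
\ge\exp\Big\{-(1+20\delta)\frac{\kappa^2nT}{m^2}-Cn\log(m\wedge n)\Big\}.
\end{multline*}
\end{lemma}

\begin{proof}
\emph{Step 1: survival from a good starting point.} Let $\psi\ge0$ be a function on $\Z$ supported in a bounded interval $I$, with $\sum\psi^2=1$. Put $e(\psi)=\sum_j(\psi(j+1)-\psi(j))^2$. The walk $Y$ is symmetric, and its Dirichlet form at $f=\psi^{\otimes n}$ equals
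\[
(n-1)\big(1-(1-e(\psi)/2)^2\big)\le n\,e(\psi).
\]
Let $S$ be a set defined by a condition on the sum of the coordinates, and let $w=\sum_Sf^2>0$. Since $Y$ conserves the sum, multiplying $f$ by $\one_S$ does not increase the form. So the walk killed outside $I^n\cap S$ has lowest eigenvalue at most $ne(\psi)/w$. At a maximum point $z\in I^n\cap S$ of a non-negative ground state we obtain, for all $s>0$,
\begin{equation}\label{eq:spectral}
\Pr\big(z+Y(t)\in I^n\text{ for all }t\le s\big)\ge e^{-sne(\psi)/w}.
\end{equation}

We use this twice. First take an interval of length $\delta m/2$, a function with $e(\psi)\le C/m^2$, and $S=\Z^n$. Then
\begin{equation}\label{eq:ball}
\Pr\Big(\max_{t\le m^2}\|Y(t)\|_\infty\le\delta m/2\Big)\ge e^{-Cn}.
\end{equation}
Next, note that $(1-6\delta)^{-2}<1+20\delta$. By \eqref{eq:moments} and approximation, there are $R$ and a non-negative $\varphi\in C_c^\infty(0,R)$ with
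\[
\int\varphi^2=1,\qquad\int y\varphi^2<1-6\delta,\qquad\int\varphi'^2<(1+20\delta)\kappa^2.
\]
Take $\psi(j)$ proportional to $\varphi(j/m)$, and $S=\{\sum_iz_i\le(1-6\delta)mn\}$. For large $m$, Chebyshev's inequality gives $w\ge1-C/n$. So there is a point $z\in[0,Rm]^n\cap S$ for which \eqref{eq:spectral} holds with $I=[0,Rm]$ and with the rate $(1+20\delta)\kappa^2n/m^2$.

\emph{Step 2: prescribed displacements.} Let $v\in\Z^n$ satisfy $\sum_iv_i=0$ and $\|v\|_\infty\le Rm$. We claim that, with probability at least $e^{-Cn\log(m\wedge n)}$,
\begin{equation}\label{eq:steer}
\min_{t\le m^2}Y_i(t)\ge(v_i\wedge0)-\delta m\quad\text{and}\quad Y_i(m^2)\ge v_i-\delta m\quad\text{for all }i.
\end{equation}
For $v=0$ this follows from \eqref{eq:ball}. Otherwise put $V=\sum_iv_i^+=\sum_iv_i^-$. Introduce independent extra payments from $j$ to $i$ at rate $\rho_{ij}=v_i^+v_j^-/(Vm^2)$, and let $Z_i$ be the resulting gain of player $i$. Each $Z_i$ is monotone, and $|Z_i(m^2)|$ is Poisson with mean $|v_i|$. We have
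\begin{equation}\label{eq:Z}
\Pr\big(\|Z(m^2)-v\|_\infty\le\delta m/2\big)\ge e^{-Cn\log(m\wedge n)}.
\end{equation}
For $m\ge n^2$ this follows from Chebyshev's inequality and the union bound. For $m<n^2$ note that, given the total number of extra payments, the list of payers and the list of recipients are independent. Therefore
\[
\Pr(Z(m^2)=v)\ge\prod_i\Pr(Z_i(m^2)=v_i)\ge(e\sqrt{Rm})^{-n},
\]
and \eqref{eq:Z} holds again.

On the independent events in \eqref{eq:ball} and \eqref{eq:Z}, the process $Y+Z$ satisfies \eqref{eq:steer}. Its payments are Poisson with rates $1/n+\rho_{ij}$. On $[0,m^2]$ the density of their law with respect to the original one has second moment
\[
\exp\Big\{nm^2\sum_{i,j}\rho_{ij}^2\Big\}\le e^{R^2n}.
\]
The claim now follows from the Cauchy--Schwarz inequality.

\emph{Step 3: concatenation.} Let $z^0\in[0,Rm]^n$ be an integer vector with the same sum as $z$ whose coordinates differ by at most one. Then $z_i^0\le(1-5\delta)m$. We impose conditions on the increments of $Y$ over three consecutive intervals.

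On the first, of length $m^2$, we require \eqref{eq:steer} with $v=z-z^0$. On the second, of length $T-2m^2$, we require that $z$ plus the increment stays in $[0,Rm]^n$, and we call its final value $z'$. On the third, of length $m^2$, we require \eqref{eq:steer} with $v=z^0-z'$. Then $Y_i\ge-z_i^0-2\delta m\ge-(1-3\delta)m$ throughout, and $Y_i(T)\ge-2\delta m$. By the Markov property, the three lower bounds for the probabilities multiply.
\end{proof}

\begin{lemma}\label{lem:stage}
For every small $\eps>0$ there is an integer $m_0\ge1/\eps$ with the following property. Let $n$ be large, $m\ge m_0$ and $m'=\lceil(1+\eps)m\rceil$, and suppose that all $X_i(0)\ge m$. Then there is a time $T$ such that, with probability at least
\[
\exp\{-(1+10\eps)\,n(m'-m)\,\theta(nm)\},
\]
all $X_i$ are positive on $[0,T]$ and all $X_i(T)\ge m'$.
\end{lemma}

\begin{proof}
Put $\delta=\eps^2$, $\theta=\theta(nm)$, $q=q(\theta)=\kappa^2n/m^2$ and
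\[
b=m'-m+2\delta m,\qquad T=\frac{(1+\eps)bn}{2\sinh\theta}.
\]
By \eqref{eq:q}, $T\ge\eps m^2/(\kappa^2/m+2\kappa/\sqrt n)\ge2m^2$ when $m_0$ and $n$ are large.

The process $B_i$ jumps up and down at rate $1/n$. Change these rates to $e^{\theta}/n$ and $e^{-\theta}/n$. Then $B_i(T)$ has mean $(1+\eps)b$ and variance $(1+\eps)b\coth\theta$, and $B_i$ falls below $-\delta m$ with probability at most $e^{-2\theta\delta m}$. We have $\coth\theta\le1+1/\theta$ and $b\ge\eps m$, while $m\theta\ge\log n$ by \eqref{eq:theta}. So, for large $m_0$ and $n$, the event
\[
\Big\{\min_{t\le T}B_i(t)\ge-\delta m,\ \ b\le B_i(T)\le(1+2\eps)b\Big\}
\]
has probability at least $1/2$ under the new law. The original law has density $e^{-\theta B_i(T)+qT/n}$ with respect to the new one. Under the original law the event thus has probability at least $\frac12e^{-(1+2\eps)\theta b+qT/n}$.

Intersect these $n$ events with the event of Lemma~\ref{lem:Y}. On the intersection, $X_i\ge2\delta m$ on $[0,T]$ and $X_i(T)\ge m'$. By independence, its probability is at least
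\[
\exp\{-(1+2\eps)\theta bn-20\delta qT-Cn\log(m\wedge n)\}.
\]
Here $qT=(1+\eps)bn\tanh(\theta/2)\le\theta bn$ and $b\le(1+2\eps)(m'-m)$. By \eqref{eq:theta}, we have $C\log(m\wedge n)\le\eps^2m\theta\le\eps(m'-m)\theta$ once $m_0$ and $n$ are large. The lemma follows.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:uniform}]
Fix a small $\eps>0$. Put $u_0=nx$ and $u_{j+1}=N\wedge\lceil(1+\eps)u_j\rceil$. This sequence reaches $N$ in at most $C\log(N/nx)$ steps. Since $u\theta(u)$ increases,
\[
(1+2\eps)(u_{j+1}-u_j)\theta(u_{j+1})\ge\int_{u_j}^{u_{j+1}}\theta(u)du.
\]
By the strong Markov property and Lemma~\ref{lem:super},
\[
-\log\pi_k(x,N)\ge\frac{1-\eps}{1+2\eps}\,\Theta-Cn\log\frac N{nx}.
\]
The last term is $o(\Theta)$ by \eqref{eq:Theta}.

For the opposite bound, suppose first that $x<m_0$, and put $u^*=N\wedge m_0n$. We require that during one unit of time the leader pays $u^*-nx$ units, spread as evenly as possible, and that no other payment occurs. This has probability at least
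\[
e^{-(n+1)}\,n^{-(u^*-nx)}\,(m_0!)^{-n}\ge\exp\Big\{-\int_{nx}^{u^*}\theta(u)du-Cn\Big\},
\]
because $\theta(u)\ge\log n-2\log m_0$ for $u\le m_0n$. After that, either the leader is ruined or each opponent has $m_0$ units.

In the latter case, and also when $x\ge m_0$, we apply Lemma~\ref{lem:stage} repeatedly until the level $m$ reaches $N/n$. By then the leader has been ruined while all the others have stayed solvent. At every stage $m'\le(1+2\eps)m$, whence
\[
n(m'-m)\theta(nm)\le(1+2\eps)\int_{nm}^{nm'}\theta(u)du.
\]
The last stage ends below $(1+2\eps)N$. Since $N\ge2nx$, the part of the integral beyond $N$ is at most $2\eps N\theta(N)\le4\eps\Theta$. Altogether,
\[
-\log\pi_k(x,N)\le(1+10\eps)(1+2\eps)(1+4\eps)\,\Theta+Cn.
\]
Again $Cn=o(\Theta)$ by \eqref{eq:Theta}. All estimates are uniform in $x$ and $N$, and $\eps$ is arbitrary.
\end{proof}

\appendix
\section{Integrals of the Airy function}

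Let $\phi$ be the multiple of $\Ai(x-a)$ which has unit norm in $L^2(0,\infty)$. Then $\phi''=(x-a)\phi$ and $\phi(0)=0$. The function $w=\phi^2$ satisfies
\[
w'''=4(x-a)w'+2w,\qquad w(0)=w'(0)=0.
\]
Put $s_j=\int_0^\infty x^jw\,dx$. Multiplying the equation by $x$ and by $x^2$ and integrating by parts, we get $6s_1=4a$ and $10s_2=8as_1$. Also $\int\phi'^2=a-s_1$. Thus
\[
s_1=\frac{2a}3,\qquad s_2=\frac{8a^2}{15},\qquad\int_0^\infty\phi'^2dx=\frac a3.
\]
Consequently, the normalised dilation $\phi_r$ of $\phi$ with $\int x\phi_r^2=r$ satisfies
\begin{equation}\label{eq:moments}
\int_0^\infty\phi_r'^2dx=\frac{4a^3}{27r^2}=\frac{\kappa^2}{r^2},\qquad
\int_0^\infty(x-r)^2\phi_r^2\,dx=\frac{r^2}5.
\end{equation}

\end{document}
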